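\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Id{{\rm Id}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title[Invariant densities of infinite systems of PDMP's]{Absolute continuity of the invariant measures of infinite systems of Piecewise Deterministic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study infinitely many piecewise deterministic particles which interact along a graph. The particles are either reset when they jump, as in networks of spiking neurons, or they switch between vector fields satisfying a uniform H\"ormander condition. On graphs of subexponential growth, we prove that all finite-dimensional marginals of all invariant probability measures have densities, with a fractional regularity which is uniform in the volume. Under fast switching, these densities have any prescribed number of integrable derivatives. The growth condition is sharp: every group of exponential growth carries a system with resets for which a stationary one-particle law has an atom.
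\end{abstract}
\maketitle

\section{Introduction}
Let $I$ be the countable vertex set of a graph of bounded degree. Each $i\in I$ is a particle, with a position $X^i_t\in\R^d$ and a label $\sigma^i_t$ taken from a finite set. The configuration $Z_t=(X_t,\sigma_t)$ is a Markov process whose generator acts on smooth functions of finitely many particles by
\begin{equation}\label{eq:gen}
Lg(z)=\sum_{i\in I}\langle\nabla_i g(z),b^i(z)\rangle+\sum_{i\in I}\sum_{\alpha\in\mathcal A_i}f_\alpha(z)\big[g(\Delta_\alpha(z))-g(z)\big].
\end{equation}
Here $\mathcal A_i$ is the finite set of jumps available to particle $i$. The drifts $b^i$, the rates $f_\alpha$ and the jump maps $\Delta_\alpha$ involve only neighboring particles. For finite $I$, this is a Piecewise Deterministic Markov process (PDMP), see Davis (1993) \cite{Davis}.

We treat two kinds of jumps. In a \emph{house-of-cards} system, the jumping particle is reset to $0$ and displaces its neighbors. The main examples are continuous time versions of the infinite networks of spiking neurons of Galves and L\"ocherbach (2013) \cite{GL}. In a \emph{switching} system, a jump changes a label, and hence the vector field. In both cases the jump times are the only continuous source of noise. We ask whether this noise gives a density to the stationary law of a finite group of particles, when the surrounding network is infinite or arbitrarily large.

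Much is known for finite systems. L\"ocherbach (2018) \cite{Loe} proved the absolute continuity of the invariant measure of house-of-cards systems, under Harris recurrence, a transversality condition and the existence of a good succession of jumps. She also studied the regularity of the density and of its one-particle marginals when the flow has no interactions. These marginals are needed to estimate spiking rates, see Hodara et al.\ (2018) \cite{HKL}. For switching systems, absolute continuity under H\"ormander's condition is due to Bakhtin and Hurth (2012) \cite{BH} and to Bena\"im et al.\ (2015) \cite{BLMZ}. Smoothness was studied in low dimension in \cite{BHM,BHLM}. Bena\"im and Tough \cite{BT1,BT2} obtained $C^k$ densities in any finite dimension under fast switching, when the vector fields and their first brackets span the space. They conjectured that longer brackets may be allowed.

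Absolute continuity is proved in these works by waiting for a succession of jumps which creates a density for the whole configuration. In an infinite network there is no such succession. Moreover, the invariant measure need not be unique, see Ferrari et al.\ (2018) \cite{FGGL} for a related model. Finally, a finite group of particles is not Markovian, so a density created on this group may be lost through the interaction. For Brownian noise, densities of finite-dimensional projections have been obtained by Holley and Stroock (1981) \cite{HS}, Bakhtin and Mattingly (2007) \cite{BM} and Hairer and Mattingly (2011) \cite{HM}, among others. There the noise is almost surely non-degenerate at every positive time. Here a particle may fail to jump for arbitrarily long. We know of no general result of this kind for infinite systems \eqref{eq:gen}.

We prove three theorems, for bounded and uniformly non-degenerate coefficients. None of them requires weak interactions, recurrence or translation invariance.

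Theorem \ref{theo:1} applies to both kinds of systems. On a graph of subexponential growth, every finite-dimensional marginal of every invariant probability measure has a density. This density is H\"older continuous in $L^1$, with bounds which do not depend on the volume. For neurons, the growth condition concerns only the electrical synapses, and the chemical synapses may form any graph of bounded degree. Theorem \ref{theo:2} gives any prescribed number of integrable derivatives under fast switching. It allows brackets of any length, and the required rate depends neither on the volume nor on the marginal. Theorem \ref{theo:3} shows that the growth condition is sharp. On every group of exponential growth, singularities can arrive from infinity faster than the noise removes them. Thus absolute continuity in infinite volume is not a consequence of local non-degeneracy alone.

The main step is a lower bound for the Malliavin matrix with respect to the jump times, in the spirit of Carlen and Pardoux (1990) \cite{CP}, with constants which are polynomial in the number of particles. We show that $\tr Q^{-s}$ is a Lyapunov function for a regularized version $Q$ of this matrix, with a small exponent $s$ and a contraction rate which are both independent of the dimension. Traces of inverse matrices serve a similar purpose for sums of positive matrices in Batson et al.\ (2012) \cite{BSS}, Srivastava and Vershynin (2013) \cite{SV} and Youssef (2013) \cite{You}. In our problem the matrix is also distorted by the flow and loses a direction at each reset. We then compare the process to a variable with an explicit conditional density. This idea goes back to Fournier and Printems (2010) \cite{FP}, and was developed by Debussche and Romito (2014) \cite{DR} and Bally and Caramellino (2017) \cite{BC}.

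Section \ref{sec:2} contains the assumptions, the results and the reduction to finite systems. Section \ref{sec:3} gives the estimates in dimension $N$. Theorems \ref{theo:1} and \ref{theo:2} are proved in Section \ref{sec:4}, and Theorem \ref{theo:3} in Section \ref{sec:5}. Two technical proofs are left to the Appendix.

\section{Main assumptions and results}\label{sec:2}

\subsection{The dynamics}
Let $G$ be a graph on the finite or countable set $I$. We write $\rho$ for its distance and $B(S,R)$ for the set of particles within distance $R$ of $S$. The label of particle $i$ belongs to a set $L_i$. We fix a constant $K\geq1$ and an integer $r\geq0$.

\begin{ass}\label{ass:1}
1. The degrees of $G$ and the cardinalities of the $L_i$ are at most $K$.\\
2. For $\alpha\in\mathcal A_i$, the functions $b^i$ and $f_\alpha$ depend only on the particles of $B(i,1)$, and $\Delta_\alpha$ reads and modifies only these particles.\\
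3. Each $b^i$ is of class $C^{r+2}$ in $x$, and its derivatives of orders $0,\ldots,r+2$ are bounded by $K$.\\
4. Each $f_\alpha$ is $K$-Lipschitz in $x$, and $1/K\le f_\alpha\le K$.
\end{ass}

The process is driven by a Poisson measure of \emph{marks} $(\tau,\alpha,v)$, with intensity $d\tau\,dv$ on $\R_+\times[0,K]$ for each $\alpha$. A mark is \emph{accepted} if $v\le f_\alpha(Z_{\tau-})$, and then $Z_\tau=\Delta_\alpha(Z_{\tau-})$. Between the jumps which affect it, $X^i$ moves with velocity $b^i(Z_t)$. We denote the semigroup by $P_t$. Its construction is recalled in Section \ref{sec:finite}.

We impose one of the following two assumptions.

\begin{ass}[Resets]\label{ass:R}
We have $d=1$, there are no labels, and each particle $i$ has a single jump $\Delta_i$.\\
1. $\Delta_i(x)$ does not depend on $x^i$, and $\Delta_i^i(x)=0$.\\
2. The coordinates $\Delta_i^j$ are of class $C^2$, with first and second derivatives bounded by $K$. The matrix $(\partial\Delta_i^j/\partial x^l)_{j,l\neq i}$ has an inverse of norm at most $K$.\\
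3. $|b^i(x)|\geq1/K$ whenever $x^i=0$.
\end{ass}

For switching systems, write $b_\sigma=b(\cdot,\sigma)$ and $[b,Y]=(DY)b-(Db)Y$. Let $\mathcal Y_i$ be the set of all vector fields
\begin{equation}\label{eq:brackets}
[b_{\sigma_1},[\ldots,[b_{\sigma_k},b_\sigma-b_{\sigma'}]\ldots]],\qquad 0\le k\le r,
\end{equation}
where the label configurations are arbitrary, except that $\sigma$ and $\sigma'$ agree outside $i$. By induction on $k$, the field \eqref{eq:brackets} has no component outside $B(i,k+1)$ and depends only on positions and labels in $B(i,k+2)$. In particular, the sets $\mathcal Y_i$ have bounded cardinality.

\begin{ass}[Switching]\label{ass:H}
The jumps of particle $i$ are indexed by the pairs $(i,a)$, $a\in L_i$. The jump $(i,a)$ sets $\sigma^i$ to $a$ and changes nothing else. For all $x$ and all finitely supported $p\in(\R^d)^I$,
\begin{equation}\label{eq:H}
\sum_{i\in I}\sum_{Y\in\mathcal Y_i}\langle p,Y(x)\rangle^2\geq\frac1K|p|^2 .
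\end{equation}
\end{ass}

Condition \eqref{eq:H} is a uniform version of the strong bracket condition of \cite{BH,BLMZ}.

\subsection{Regularity of the marginals}
Only the interactions which transmit a position will matter for the growth condition. Let $G_0$ be the graph on $I$ in which $i$ and $j$ are joined if $b^i$ depends on $x^j$ or, in the case of resets, if some $\Delta_l^i$ depends on $x^j$. Let $\rho_0\in[0,\infty]$ be its distance. For a finite non-empty set $S\subset I$, put
$$\Theta_S(\beta)=\sum_{j\in I}e^{-\beta\rho_0(j,S)} .$$
We say that $G$ has \emph{subexponential growth} if $|B(i,R)|=e^{o(R)}$ for every $i$. Since $\rho\le2\rho_0$, all the sums $\Theta_S(\beta)$, $\beta>0$, are then finite. We write $m_S$ for the law of $x^S=(x^i)_{i\in S}$ under a measure $m$.

\begin{theo}\label{theo:1}
Grant Assumption \ref{ass:1} and one of Assumptions \ref{ass:R} and \ref{ass:H}. There are $\beta,\gamma>0$, depending only on $K,d,r$, with the following property. If $m$ is an invariant probability measure and $\Theta_S(\beta)<\infty$, then $m_S$ has a Lebesgue density $p_S$, and
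\begin{equation}\label{eq:besov}
\int|p_S(y+w)-p_S(y)|\,dy\le C\,\Theta_S(\beta)\,|w|^\gamma\qquad\mbox{for all }w\in(\R^d)^S.
\end{equation}
The constant $C$ depends only on $K,d,r$ and $|S|$.

In particular, if $G$ has subexponential growth, all finite-dimensional marginals of all invariant probability measures are absolutely continuous.
\end{theo}

For systems of fixed range on subsets of $\Z^n$, the bound \eqref{eq:besov} is uniform in the subset. Hence weak convergence of stationary marginals in a thermodynamic limit implies convergence in total variation.

\begin{theo}\label{theo:2}
Grant Assumptions \ref{ass:1} and \ref{ass:H}. Suppose that the $b^i$ and $f_\alpha$ are smooth, with derivatives of each order bounded uniformly in $i$ and $\alpha$. Suppose also that one of the following holds.
\begin{enumerate}
\item[(a)] $G$ has subexponential growth.
\item[(b)] The rates of each particle do not depend on the labels of the other particles.
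\end{enumerate}
Then for every $k$ there is $\lambda_k<\infty$, depending only on $k,K,d,r$ and the bounds on the derivatives, with the following property. If $\lambda\geq\lambda_k$ and $m$ is an invariant probability measure of the system with rates $\lambda f_\alpha$, then $m_S$ has a density in $W^{k,1}((\R^d)^S)$ for every finite $S$. This density is of class $C^{k-d|S|}$ if $k\geq d|S|$.
\end{theo}

For a single particle, this extends the fast switching result of \cite{BT1} to brackets of any length, under \eqref{eq:H} in place of the weak bracket condition of the conjecture made there.

By a \emph{system on a group} we mean a system with a fixed number of particles at each vertex of a Cayley graph, where $G$ joins only particles at bounded distance.

\begin{theo}\label{theo:3}
On every finitely generated group of exponential growth there is a system satisfying Assumptions \ref{ass:1} and \ref{ass:R}, with two particles per vertex, which has an invariant probability measure under which the position of one particle has an atom.
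\end{theo}

Theorems \ref{theo:1} and \ref{theo:3} together give the following dichotomy.

\begin{cor}
A finitely generated group has subexponential growth if and only if, for every system on it satisfying Assumptions \ref{ass:1} and \ref{ass:R}, all invariant probability measures have absolutely continuous finite-dimensional marginals.
\end{cor}

\subsection{Examples}

\begin{ex}[Spiking neurons]
Let $x^i\in[0,1]$ be the membrane potential of neuron $i$, and let
$$b^i(x)=v^*-x^i+\sum_jg_{ij}(x^j-x^i),\qquad\Delta_i^j(x)=x^j+w_{ij}(E_{ij}-x^j)\quad(j\neq i).$$
The resting potential $v^*$ is in $(0,1]$ and the reversal potentials $E_{ij}$ are in $[0,1]$. The electrical synapses $g_{ij}\geq0$ are bounded, the chemical synapses satisfy $w_{ij}\geq0$ and $\sup w_{ij}<1$, and both vanish outside the edges of $G$. The spiking rates are as in Assumption \ref{ass:1}.

The compact set $[0,1]^I$ is preserved, so invariant measures exist. Outside this set, we replace each $x^j$ in $b$ by a smooth cutoff with values in a small neighborhood of $[0,1]$. Then $b^i\geq v^*/2$ on $\{x^i=0\}$, and Assumptions \ref{ass:1} and \ref{ass:R} hold. The graph $G_0$ consists of the electrical synapses only. If there are none, $\Theta_S(\beta)=|S|$, and Theorem \ref{theo:1} applies to every network of bounded degree.
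\end{ex}

\begin{rem}
A single neuron with $v^*=1$ and constant rate $f$ has invariant density $f(1-x)^{f-1}1_{[0,1)}(x)$. So $\gamma$ has to be small when the rates are small. The discontinuity at $0$ shows that Theorem \ref{theo:2} cannot hold for resets.
\end{rem}

\begin{rem}\label{rem:compact}
Suppose that $G$ has subexponential growth and that a switching system preserves $\mathsf D^I$, where $\mathsf D\subset\R^d$ is compact. For invariant measures carried by $\mathsf D^I$, Theorems \ref{theo:1} and \ref{theo:2} hold, with $\rho$ in place of $\rho_0$, if \eqref{eq:H} is satisfied only for $x\in\mathsf D^I$. This is proved in the Appendix.
\end{rem}

\begin{ex}[Gene expression in a tissue]
Each cell $i\in\Z^n$ has a promoter state $\sigma^i\in\{0,1\}$, an RNA level $y^i$ and a protein level $q^i$, both in $[0,1]$, with
$$\dot y^i=\sigma^i-y^i,\qquad\dot q^i=y^i-q^i+g\sum_{j\sim i}(q^j-q^i),\qquad g\geq0 .$$
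The promoters switch at positive rates which depend smoothly on the nearby protein levels. The set $\mathcal Y_i$ contains $\partial_{y^i}$ and $[b_\sigma,\partial_{y^i}]=\partial_{y^i}-\partial_{q^i}$. After a cutoff, Remark \ref{rem:compact} applies with $r=1$, whatever the strength of the feedback.
\end{ex}

\subsection{Approximation by finite systems}\label{sec:finite}
Up to a change of time, multiplying the rates by $\lambda$ amounts to multiplying the drift by $\eps=1/\lambda$. From now on the drift is therefore $\eps b$, where $0<\eps\le1$ and $b$ satisfies our assumptions. For resets we always take $\eps=1$.

The letters $\kappa$ and $c$ denote large and small positive constants which depend only on $K,d,r$, and \emph{not} on $\eps$. Constants denoted by $C$ may also depend on $\eps$. All of them may change from line to line.

\begin{lem}\label{lem:finite}
Let $S$ be finite, $\ell\geq1$ and $\Lambda=B(S,2\ell+2r+3)$. There is a system $\tilde Z$ on $\Lambda$ which satisfies the same assumptions with $\kappa$ in place of $K$, and whose graph $G_0$ is contained in the original one. For any initial configuration, it can be coupled with $Z$ so that
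\begin{equation}\label{eq:loc}
E\big(|X_t^j-\tilde X^j_t|\wedge1\big)\le2\frac{(\kappa t)^\ell}{\ell!},\qquad j\in S .
\end{equation}
Under condition (b) of Theorem \ref{theo:2}, the left hand side is also at most $(\kappa\eps)^\ell e^t$.
\end{lem}

\begin{proof}
Freeze the particles outside $\Lambda$ in a fixed state. In the case of resets, replace $\Delta_i$ by the map which only sets $x^i$ to $0$, whenever $B(i,1)\not\subset\Lambda$. Then Assumption \ref{ass:R} still holds.

In the switching case, let $\mathbf e_0=0$ and let $\mathbf e_1,\ldots,\mathbf e_d$ be the canonical basis of $\R^d$. Give each particle $i$ of the layer $\Lambda\setminus B(S,2\ell)$ a second label $\iota^i\in\{0,\ldots,d\}$, which is resampled uniformly at each jump of $i$, and add $\mathbf e_{\iota^i}$ to $b^i$. If $i\in B(S,2\ell+r+1)$, the fields of $\mathcal Y_i$ are still of the form \eqref{eq:brackets} in the new system, as we see by taking all second labels equal to $0$. For the other $i$, they have no component in $B(S,2\ell)$. So for $p$ supported in $\Lambda$, these other $i$ contribute at most $\kappa\sum_j|p^j|^2$ to \eqref{eq:H}, where $j$ runs over the layer. This quantity is controlled by the new constant fields. Hence \eqref{eq:H} holds for the new system.

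Start both systems from the same state on $\Lambda$ and use the same marks. Put
$$\delta_j(t)=E\sup_{t'\le t}\big(|X^j_{t'}-\tilde X^j_{t'}|\wedge1+1_{\{\sigma^j_{t'}\neq\tilde\sigma^j_{t'}\}}\big)\le2 ,$$
ignoring second labels. For $j\in B(S,2\ell)$, the coefficients acting on $j$ are the same in both systems. The drift is bounded and Lipschitz, and the jump maps are Lipschitz. Marks of type $\alpha$ accepted by only one system occur at rate $|f_\alpha(Z)-f_\alpha(\tilde Z)|$. Therefore
$$\delta_j(t)\le\kappa\int_0^t\max_{l\in B(j,2)}\delta_l(t')\,dt',$$
and $\ell$ iterations give \eqref{eq:loc}.

Under (b), let $\delta'_j(t)$ be the left hand side of \eqref{eq:loc}. The first disagreement between the labels of a particle $l$ must be caused by a difference of positions. So it occurs before $t$ with probability at most $\kappa\int_0^t\max_{l'\in B(l,1)}\delta'_{l'}$. The velocities carry a factor $\eps$. Consequently, a bound $\delta'_l(t)\le Ae^t$ for all $t$ and all $l\in B(j,2)$ implies $\delta'_j(t)\le\kappa\eps Ae^t$. We iterate $\ell$ times, starting from $A=1$.
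\end{proof}

The same estimate applies to two truncations, to two solutions, and, with an initial term, to two starting points. As usual, it gives existence and uniqueness of the infinite system, and the Feller property for the product topology.

\section{Estimates in dimension $N$}\label{sec:3}
In this section $I$ is finite and $N=d|I|$. No constant depends on $N$, on $S$ or on the initial configuration.

\subsection{Notations}
Inequalities between symmetric matrices are understood in the sense of quadratic forms. We write $\mathsf A$ for the adjacency matrix of $G$ plus the identity. Its norm is at most $K+1$.

For a function $\phi(y,\sigma)$, with $y\in(\R^d)^S$, and for $k\geq0$, let $\|\phi\|_k$ be the largest supremum norm of its partial derivatives of orders $0,\ldots,k$. For $k\geq1$, put
$$\|\phi\|_{-k}=\max_\sigma\sup\Big\{\Big|\int\phi(y,\sigma)g(y)\,dy\Big|:\ \|g\|_{W^{k,1}}\le1\Big\},\qquad\|g\|_{W^{k,1}}=\sum_{|\nu|\le k}\|\partial^\nu g\|_{L^1}.$$
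For $0<h\le1$, we set
$$[\phi]_h=\|\phi\|_0+h\|\phi\|_1+h^{-1}\|\phi\|_{-1}.$$
This quantity is of order one for a bounded function which oscillates at scale $h$. The goal of the section is to show that $P_T$ makes such a function small.

\subsection{The derivation matrix}
Let $A_\alpha$ be the Jacobian matrix of the position part of $\Delta_\alpha$. It is the identity in the switching case. Let $J_{t,T}$ be the ordered product of the Jacobian matrices of the flows and of the accepted jumps during $(t,T]$. By the chain rule, the derivative of $X_T$ with respect to the time $\tau$ of an accepted jump $\alpha$, the other jumps being fixed, is $J_{\tau,T}u_\tau$, where
$$u_\tau=\eps\big(A_\alpha b-b\circ\Delta_\alpha\big)(Z_{\tau-}).$$
These vectors are the columns of the derivation matrix. We put
$$\Gamma_T=\sum_{\tau\le T}J_{\tau,T}u_\tau u_\tau^\top J_{\tau,T}^\top,\qquad Q_T=J_{0,T}Q_0J_{0,T}^\top+\Gamma_T,$$
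where $Q_0$ is a deterministic positive definite matrix. Between jumps we have $\dot Q=\eps(Db\,Q+Q\,Db^\top)$, and at a jump $Q$ becomes $A_\alpha QA_\alpha^\top+u_\tau u_\tau^\top$.

We need three elementary inequalities.

\begin{lem}\label{lem:trace}
Let $Q$ be a positive definite $N\times N$ matrix and $0<s\le1/2$.\\
1. If $\Phi$ is invertible and $H=(\Phi^\top\Phi)^{-1}$, then
$$\tr(\Phi Q\Phi^\top)^{-s}\le\tr\big[(\Id+s(H-\Id))Q^{-s}\big].$$
2. If $e$ is a unit vector and $\Pi=\Id-ee^\top$, then
$$(\Pi Q\Pi+ee^\top)^{-s}\le\Pi Q^{-s}\Pi+ee^\top .$$
3. If $D$ is a random matrix with $0\le D\le\Id$ and $E(D)\geq a\,\Id$, where $a>0$, then for $\mu>0$,
$$E\tr(Q+\mu D)^{-s}\le(1-a/4)\tr Q^{-s}+\mu^{-s}N .$$
\end{lem}

\begin{proof}
1. The matrix $(\Phi Q\Phi^\top)^{-1}$ has the same eigenvalues as $Q^{-1/2}HQ^{-1/2}$. Work in an orthonormal basis of eigenvectors of $Q$, with eigenvalues $q_k$. By Jensen's inequality,
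$$\tr(Q^{-1/2}HQ^{-1/2})^s\le\sum_kq_k^{-s}H_{kk}^s\le\sum_kq_k^{-s}\big(1+s(H_{kk}-1)\big).$$

2. We use the representation
\begin{equation}\label{eq:rep}
q^{-s}=c_s\int_0^\infty\frac{t^{-s}}{q+t}\,dt,\qquad c_s=\frac{\sin\pi s}{\pi}\le s .
\end{equation}
By the Schur complement formula, the inverse of the compression of $Q+t$ to $e^\perp$ is at most the compression of $(Q+t)^{-1}$. Integration in $t$ gives the claim.

3. By scaling we may take $\mu=1$. Let $R=(Q+t)^{-1}$. We always have $(Q+t+D)^{-1}\le R$. If $t\le1$, the matrix $W=tR^{1/2}DR^{1/2}$ lies between $0$ and $\Id$. Hence $(\Id+W)^{-1}\le\Id-W/2$, and
$$(Q+t+D)^{-1}\le(Q+t+tD)^{-1}\le R-\frac t2RDR .$$
With \eqref{eq:rep}, this gives
$$E\tr(Q+D)^{-s}\le\tr Q^{-s}-\frac a2\sum_kc_s\int_0^1\frac{t^{1-s}}{(q_k+t)^2}\,dt .$$
An integration by parts shows that $c_s\int_0^\infty t^{1-s}(q+t)^{-2}dt=(1-s)q^{-s}$. The part of this expression coming from $t>1$ is at most $c_s/s\le1$. The claim follows.
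\end{proof}

\subsection{Local good successions of jumps}
For switching systems we have to turn brackets into noise. We do this near each particle separately. The particles which succeed in a given time interval may be rare, so the resulting matrix is non-degenerate only in expectation. By Lemma \ref{lem:trace}, this is enough.

\begin{lem}\label{lem:good}
Grant Assumptions \ref{ass:1} and \ref{ass:H}, and put $w_\tau=J_{0,\tau}^{-1}u_\tau$. There are $t_*,a_*\in(0,1]$, depending only on $K,d,r$, and $\mu>0$, depending also on $\eps$, with the following property. For every initial configuration there is a random matrix $D$, determined by the marks in $[0,t_*]$, such that
$$0\le D\le\Id,\qquad E(D)\geq a_*\Id,\qquad\mu D\le\sum_{\tau\le t_*}w_\tau w_\tau^\top .$$
\end{lem}

\begin{proof}
{\bf Step 1.} We start with a formal version of the accessibility argument of control theory, see Sussmann and Jurdjevic (1972) \cite{SJ}. Fix $i$, and let $\mathsf L$ be the set of label configurations on $B(i,r+2)$. A \emph{word of length} $k\le r$ is a sequence $y=(a_1,\ldots,a_k;a,a')$ of elements of $\mathsf L$ such that $a$ and $a'$ agree outside $i$. It defines a field $Y_y$ through \eqref{eq:brackets}, and all fields of $\mathcal Y_i$ arise in this way. Let $\mathcal V$ be the vector space having the words as a basis. Let $T_a$ be the linear map on $\mathcal V$ which places $a$ in front of words of length less than $r$, and sends words of length $r$ to $0$.

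A \emph{succession} is a sequence of $n$ jumps of particles of $B(i,r+2)$, with times $0<t_1<\cdots<t_n$. A jump may set a label to its current value. Let $\varsigma_0,\ldots,\varsigma_n\in\mathsf L$ be the successive label configurations, $\varsigma_0$ being given. If the $l$-th jump is a jump of $i$, we regard $(\varsigma_{l-1},\varsigma_l)$ as a word of length $0$ and put
$$\omega_l=g_l\,(\varsigma_{l-1},\varsigma_l)\in\mathcal V,\qquad g_l=e^{t_1T_{\varsigma_0}}e^{(t_2-t_1)T_{\varsigma_1}}\cdots e^{(t_l-t_{l-1})T_{\varsigma_{l-1}}}.$$

We claim that for some succession the $\omega_l$ span $\mathcal V$. Take one for which their span has maximal dimension, and suppose that a linear form $\psi\neq0$ vanishes on this span. Since $g_n$ is invertible, $\psi(g_ny)\neq0$ for some word $y=(a_1,\ldots,a_k;a,a')$. Continue the succession so that it stays in $a_1,\ldots,a_k$, in this order and during distinct waiting periods, and ends with a jump of $i$ from $a$ to $a'$. Let $\omega$ correspond to this last jump. Then $\psi(\omega)$ is a polynomial in the new waiting times. The product of the $k$ selected waiting times has coefficient $\psi(g_ny)\neq0$ in it. So $\psi(\omega)\neq0$ for some positive waiting times, which contradicts maximality.

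Multiplying all times by $\theta$ multiplies the coordinates along words of length $k$ by $\theta^k$. We may therefore suppose $t_n<1$. By continuity, there are disjoint intervals $I_1,\ldots,I_n\subset(0,1)$ such that, whenever $t_l\in I_l$ for all $l$, every word can be written as
\begin{equation}\label{eq:word}
y=\sum_lc_l\omega_l,\qquad|c_l|\le\kappa .
\end{equation}
Up to renaming, there are only finitely many possibilities for $\mathsf L$, $i$ and $\varsigma_0$. Hence $n\le\kappa$ and $|I_l|\geq c$.

{\bf Step 2.} Let $t_*\le1$. Let $\Omega_i$ be the event that the particles of $B(i,r+2)$ have exactly $n$ marks during $[0,t_*]$, of the prescribed types, with times in $t_*I_1,\ldots,t_*I_n$ and with $v\le1/K$. These marks are all accepted. We have $P(\Omega_i)\geq q$ for some $q=q(K,r,t_*)>0$.

Write $x=X_0$. For a $C^1$ field $Y$,
$$\frac{d}{dt}J_{0,t}^{-1}Y(X_t)=\eps J_{0,t}^{-1}[b_{\sigma_t},Y](X_t).$$
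We integrate this identity $r+1$ times. Let ${\rm ev}$ be the linear map on $\mathcal V$ which sends a word $y$ of length $k$ to $(\eps t_*)^kY_y(x)$. On $\Omega_i$, if the $l$-th jump is a jump of $i$, we obtain
\begin{equation}\label{eq:taylor}
w_{t_*t_l}=\eps\big({\rm ev}(\omega_l)+(\eps t_*)^{r+1}\varrho_l\big).
\end{equation}
The jumps outside $B(i,r+2)$ enter only through the remainder $\varrho_l$. The brackets of length $r+1$ are bounded by $\kappa$ and have no component outside $B(i,r+2)$. For $t\le1$, the norms of the $d\times d$ blocks of $J_{0,t}^{-1}$ are bounded by the entries of $e^{\kappa\mathsf A}$. Hence, for all $j$,
$$|\varrho_l^j|\le\Xi_{ji},\qquad|Y_y^j|\le\Xi_{ji},\qquad\mbox{where }\Xi=\kappa e^{\kappa\mathsf A}\mathsf A^{r+2}.$$
The matrix $\Xi$ is symmetric, and its norm is bounded in terms of $K,d,r$.

For a word $y$ of length $k$, use the coefficients of \eqref{eq:word} to define, on $\Omega_i$,
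$$\hat Y_{i,y}=\eps^{-1}(\eps t_*)^{-k}\sum_lc_lw_{t_*t_l}.$$
By \eqref{eq:taylor}, $|\hat Y^j_{i,y}-Y_y^j(x)|\le\kappa t_*\Xi_{ji}$, where $\kappa$ does not depend on $t_*$.

{\bf Step 3.} Put
$$D'=\sum_{i\in I}\frac{q}{P(\Omega_i)}1_{\Omega_i}\sum_y\hat Y_{i,y}\hat Y_{i,y}^\top .$$
For $p\in\R^N$, let $\bar p=(|p^j|)_{j\in I}$. Since $|\langle p,\hat Y_{i,y}\rangle|\le\kappa(\Xi\bar p)_i$, we have $D'\le\kappa_0\Id$ for some $\kappa_0=\kappa_0(K,d,r)$. By \eqref{eq:H},
$$E\langle p,D'p\rangle\geq q\sum_i\Big(\frac12\sum_y\langle p,Y_y(x)\rangle^2-\kappa t_*^2(\Xi\bar p)_i^2\Big)\geq q\Big(\frac1{2K}-\kappa t_*^2\Big)|p|^2 .$$
We fix $t_*$ so that the last parenthesis is at least $1/(4K)$. Finally, $\hat Y_{i,y}$ uses only jumps of particle $i$. So the Cauchy--Schwarz inequality gives $D'\le C\sum_{\tau\le t_*}w_\tau w_\tau^\top$. We take $D=D'/\kappa_0$.
\end{proof}

\subsection{A Lyapunov function}

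\begin{prop}\label{prop:lyap}
Grant Assumption \ref{ass:1} and one of Assumptions \ref{ass:R} and \ref{ass:H}. There are $c_0,s_0\in(0,1/2]$, depending only on $K,d,r$, such that for all $s\in(0,s_0]$, all $Q_0>0$ and all $T\geq0$,
$$E\tr Q_T^{-s}\le C\big(e^{-c_0T}\tr Q_0^{-s}+N\big).$$
\end{prop}

\begin{proof}
Put $V_t=\tr Q_t^{-s}$. Between jumps,
\begin{equation}\label{eq:flow}
\dot V=-2s\eps\tr(Db\,Q^{-s})\le\kappa sV .
\end{equation}

{\bf Case 1: resets.} Consider a jump of particle $i$ from the configuration $x$. Write $A=A_i(x)$, $u=u_\tau$ and $\Pi=\Id-e_ie_i^\top$, where $e_i$ is the $i$-th unit vector. Since $Ae_i=0$,
$$AQA^\top+uu^\top=\Phi\,(\Pi Q\Pi+e_ie_i^\top)\,\Phi^\top,\qquad\Phi=A+ue_i^\top .$$
The $i$-th row of $A$ vanishes, so $\Phi$ is block triangular. Its diagonal blocks are the number $u^i=-b^i(\Delta_i(x))$ and the matrix of item 2 of Assumption \ref{ass:R}. Hence $\|\Phi^{-1}\|\le\kappa$, and $Q$ remains positive definite. Moreover, the entries of $\Phi-\Id$ vanish outside $B(i,2)\times B(i,2)$. So $(\Phi^\top\Phi)^{-1}-\Id$ is at most $\kappa$ times the projection onto the coordinates in $B(i,2)$. By items 1 and 2 of Lemma \ref{lem:trace}, the increment of $V$ is at most
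$$-(Q^{-s})_{ii}+\kappa s\sum_{j\in B(i,2)}(Q^{-s})_{jj}+\kappa .$$
We multiply by the rate of particle $i$, which is in $[1/K,K]$, and sum over $i$. Together with \eqref{eq:flow}, this bounds the drift of $V$ by $(\kappa s-1/K)V+\kappa N$. For small $s$ this is at most $-V/(2K)+\kappa N$. Dynkin's formula gives the result. Its use is justified by the bound $V_t\le e^{\kappa(t+n_t)}(V_0+1)$, where $n_t$ is the number of marks up to time $t$.

{\bf Case 2: switching.} By Lemma \ref{lem:good}, $Q_{t_*}\geq J_{0,t_*}(Q_0+\mu D)J_{0,t_*}^\top$, and we have $\|J_{0,t_*}^{-1}\|\le e^\kappa$. Item 3 of Lemma \ref{lem:trace} gives
$$E(V_{t_*})\le e^{2\kappa s}\big((1-a_*/4)V_0+\mu^{-s}N\big)\le(1-a_*/8)V_0+CN$$
for $s\le s_0$, where $s_0$ does not depend on $\eps$. We iterate this by the Markov property. Jumps can only decrease $V$ here, so \eqref{eq:flow} controls the intermediate times.
\end{proof}

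We now remove the artificial term $Q_0$. Taking $Q_0$ large far from $S$ costs little, and this is how $\Theta_S$ replaces $N$. Let $\Gamma_T^S$ be the block of $\Gamma_T$ indexed by the particles of $S$.

\begin{prop}\label{prop:malliavin}
There is $\beta=\beta(K,d,r)>0$ such that, for all $S\subset I$ and $T\geq1$,
$$P\big(\Gamma^S_T\geq(Ne^T)^{-\kappa}\,\Id\big)\geq1-C\,\Theta_S(\beta)e^{-cT}.$$
\end{prop}

\begin{proof}
Let $s\le s_0$, to be fixed below, and put $\beta=2s$. Let $W$ be the diagonal matrix which multiplies the coordinates of particle $j$ by $e^{\rho_0(j,S)\wedge R}$. We take $R$ so large that $\tr W^{-2s}\le2d\,\Theta_S(\beta)$. Choose
$$Q_0=\zeta W^2,\qquad\zeta=(Ne^{c_0T})^{-1/s}.$$
By Proposition \ref{prop:lyap}, $E\tr Q_T^{-s}\le C\Theta_S(\beta)N$. So outside an event of probability $C\Theta_S(\beta)e^{-c_0T/2}$ we have $\tr Q_T^{-s}\le Ne^{c_0T/2}$, and therefore
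\begin{equation}\label{eq:Qlower}
Q_T\geq\zeta e^{c_0T/(2s)}\,\Id .
\end{equation}

Let $y_j(t)$ be the sum of the squared entries in the $d$ rows of $W^{-1}J_{0,t}W$ which belong to particle $j$. The matrices $Db$ and $A_\alpha$ link only particles at $\rho_0$-distance at most $1$, and the weights of such particles differ by a factor of at most $e$. Each row is modified by a bounded number of jump types. Hence
$$E\,y_j(t)\le d+\kappa_1\int_0^t\max_lE\,y_l(t')\,dt',$$
where $\kappa_1$ depends only on $K$ and $d$. It follows that $E\,y_j(T)\le de^{\kappa_1T}$. Outside an event of probability $2d|S|e^{-T}\le2d\,\Theta_S(\beta)e^{-T}$, every unit vector $p$ supported in $S$ thus satisfies
\begin{equation}\label{eq:Jupper}
\langle p,J_{0,T}Q_0J_{0,T}^\top p\rangle=\zeta\,|(W^{-1}J_{0,T}W)^\top p|^2\le\frac\zeta2e^{(\kappa_1+1)T}.
\end{equation}
Fix $s$ such that $c_0/(2s)\geq\kappa_1+1$. Subtracting \eqref{eq:Jupper} from \eqref{eq:Qlower} gives $\Gamma_T^S\geq\frac\zeta2\Id$.
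\end{proof}

\subsection{Skeletons and creation of density}
The position $X_T$ is not a smooth function of the times of the marks, since moving a mark may change the order of the jumps or the set of accepted marks. We therefore move the marks only inside small cells.

\begin{prop}\label{prop:smooth}
Let $S\subset I$, $T\geq1$ and $0<h\le1$. For every function $\phi(x^S,\sigma)$ of class $C^1$,
$$\|P_T\phi\|_0\le C\big(\Theta_S(\beta)e^{-cT}+(Ne^T)^\kappa h^{1/3}\big)[\phi]_h .$$
\end{prop}

\begin{proof}
We write $M$ for any deterministic quantity of the form $(Ne^T)^\kappa$. Choose $\eta\in[h^{2/3}/2,h^{2/3}]$ such that $T/\eta$ is an integer, and cut $[0,T)$ into cells of length $\eta$. Let $(\tau_k,\alpha_k,v_k)$, $1\le k\le n$, be the successive marks in $[0,T)$. Write $\tau_k=\bar\tau_k+\eta U_k$, where $\bar\tau_k$ is the left endpoint of the cell of $\tau_k$. Let $\mathcal G$ be the $\sigma$-field generated by the unordered collection of the rounded marks $(\bar\tau_k,\alpha_k,v_k)$. We define four events of $\mathcal G$.

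{\bf Step 1.} The total rate $\nu$ of the marks satisfies $1\le\nu\le\kappa N$. Let $\mathcal E_1$ be the event that $n\le2\nu T$ and that no cell contains two marks. Then
$$P(\mathcal E_1^c)\le e^{-T/3}+\nu^2T\eta .$$
On $\mathcal E_1$, conditionally on $\mathcal G$, the $U_k$ are independent and uniform on $[0,1)$.

On this event, let $\bar Z$ be the trajectory driven by the rounded marks. For $\mathbf t\in\prod_k[\bar\tau_k,\bar\tau_k+\eta)$, the \emph{skeleton} of $\mathbf t$ is the trajectory which follows the flow and performs the jump $\alpha_k$ at time $t_k$ if and only if $\bar Z$ accepts the $k$-th mark. Let $F_k(\mathbf t)$ be its position just before $t_k$, and $F(\mathbf t)$ its position at time $T$. These functions are $\mathcal G$-measurable.

{\bf Step 2.} We bound the Jacobian matrices along all skeletons at once. In the switching case their norms are at most $e^{\kappa T}$, and we put $\mathcal E_2=\mathcal E_1$.

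In the case of resets, let $i_k$ be the particle of the $k$-th mark and $\mathbf 1_k$ the indicator vector of $B(i_k,1)$. Put $s_k=\bar\tau_{k+1}-\bar\tau_k+\eta$, with $\bar\tau_0=0$ and $\bar\tau_{n+1}=T$. Consider
$$\mathcal J=e^{\kappa s_n\mathsf A}(\Id+K\mathbf 1_n\mathbf 1_n^\top)\cdots e^{\kappa s_1\mathsf A}(\Id+K\mathbf 1_1\mathbf 1_1^\top)e^{\kappa s_0\mathsf A}.$$
Every factor is entrywise at least $\Id$. So $\mathcal J$ bounds entrywise the absolute value of the Jacobian matrix of any piece of any skeleton. On $\mathcal E_1$ we have $\sum_ks_k\le3T$. Given the times, the $i_k$ are independent and uniform, and the row sums of $E(\Id+K\mathbf 1_k\mathbf 1_k^\top)$ are at most $1+\kappa/N$. The sum of the entries of $\mathcal J$ thus has conditional expectation at most $Ne^{\kappa T}$ on $\mathcal E_1$. By Markov's inequality, it is at most $M$ on an event $\mathcal E_2\subset\mathcal E_1$ with $P(\mathcal E_1\setminus\mathcal E_2)\le e^{-T}$.

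In both cases, the first derivatives of $F$ and of the $F_k$ are bounded by $M$ on $\mathcal E_2$. So are the second derivatives of $F$. Indeed, $\partial_kF$ is either $0$ or $J_{t_k,T}u_{t_k}$, which is a product of at most $2n+2$ factors. Each factor is a function of one $F_l$ and of one waiting time, with derivatives bounded by $M$. When one factor is differentiated, the remaining matrices form at most two Jacobian matrices of pieces of the skeleton.

{\bf Step 3.} On $\mathcal E_2$, the value of $f_{\alpha_k}$ just before the $k$-th mark varies by at most $M\eta$ from one skeleton to another. With this $M$, let $\mathcal E_3$ be the part of $\mathcal E_2$ on which
$$|v_k-f_{\alpha_k}(\bar Z_{\bar\tau_k-})|>M\eta\qquad\mbox{for all }k.$$
The configuration $\bar Z_{\bar\tau_k-}$ is determined by the times, the types and $v_1,\ldots,v_{k-1}$. Given these, $v_k$ is uniform on $[0,K]$. Hence $P(\mathcal E_2\setminus\mathcal E_3)\le M\eta$.

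On $\mathcal E_3$, induction on $k$ shows that $Z$ and $\bar Z$ accept the same marks. So $Z$ is the skeleton of $\tau=(\tau_k)_k$, and $\sigma_T=\bar\sigma_T$. Put
$$Y=F(\bar\tau)+\eta\sum_kU_k\,\partial_kF(\bar\tau),\qquad\bar\Gamma=\sum_k\partial_kF(\bar\tau)\,\partial_kF(\bar\tau)^\top .$$
By Step 2, we have on $\mathcal E_3$
\begin{equation}\label{eq:lin}
|X_T-Y|\le M\eta^2,\qquad\|\Gamma_T-\bar\Gamma\|\le M\eta .
\end{equation}

{\bf Step 4.} Let $\zeta=(Ne^T)^{-\kappa}$ be the lower bound of Proposition \ref{prop:malliavin}. We may suppose that $M\eta\le\zeta/2$ in \eqref{eq:lin}, for otherwise the assertion is trivial once $\kappa$ is increased. Let $\mathcal E_4=\mathcal E_3\cap\{\bar\Gamma^S\geq\frac\zeta2\Id\}$. By Proposition \ref{prop:malliavin} and the previous steps,
$$P(\mathcal E_4^c)\le C\Theta_S(\beta)e^{-cT}+M\eta .$$

On $\mathcal E_4$, the affine map $U\mapsto Y^S$ is onto. A translation of $Y^S$ by $w$ is produced by a translation of $U$ of Euclidean norm at most $\sqrt{2/\zeta}\,|w|/\eta$. A translation by $U'$ changes the uniform density of the cube by at most $2\sqrt n\,|U'|$ in $L^1$. Hence the conditional density $g$ of $Y^S$ given $\mathcal G$ satisfies
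$$\|g(\cdot+w)-g\|_{L^1}\le M|w|/\eta .$$
All mollifications of $g$ therefore have $W^{1,1}$ norm at most $M/\eta$, and
$$\big|E(\phi(Y^S,\bar\sigma_T)\mid\mathcal G)\big|\le M\eta^{-1}\|\phi\|_{-1}\qquad\mbox{on }\mathcal E_4 .$$
Together with \eqref{eq:lin}, this yields
$$|E\,\phi(X^S_T,\sigma_T)|\le P(\mathcal E_4^c)\|\phi\|_0+M\eta^2\|\phi\|_1+M\eta^{-1}\|\phi\|_{-1}.$$
The choice of $\eta$ gives the result.
\end{proof}

\section{Lebesgue densities in infinite volume}\label{sec:4}
We return to a general set $I$, and fix a finite set $S$ and an invariant probability measure $m$. Constants $C$ may now depend on $|S|$, and on the order $k$ of the norms involved.

Let $\vartheta$ be an even Schwartz function on $(\R^d)^S$ whose Fourier transform has compact support and equals $1$ near $0$. Put
$$\vartheta_h=h^{-d|S|}\vartheta(\cdot/h),\qquad q_h=m_S*(\vartheta_h-\vartheta_{2h}).$$
We use the Littlewood--Paley decomposition and Bernstein's inequality,
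\begin{equation}\label{eq:LP}
m_S=m_S*\vartheta_2+\sum_{j\geq0}q_{2^{-j}},\qquad\|q_h\|_{W^{k,1}}\le Ch^{-k}\|q_h\|_{L^1}\quad(h\le1).
\end{equation}
The norm $\|q_h\|_{L^1}$ is the supremum of $m_S(\phi)$ over the functions $\phi=\psi*(\vartheta_h-\vartheta_{2h})$ with $|\psi|\le1$. All moments of $\vartheta_h-\vartheta_{2h}$ vanish, so these functions satisfy
\begin{equation}\label{eq:phi}
\|\phi\|_k\le Ch^{-k}\qquad\mbox{for every }k\in\Z .
\end{equation}
Let $\tilde P_t$ be the semigroup of the finite system of Lemma \ref{lem:finite}, $N$ its dimension, and $\delta(\ell,t)$ the error bound given by that lemma. Since $m$ is invariant,
\begin{equation}\label{eq:inv}
|m_S(\phi)|\le\|\tilde P_t\phi\|_0+Ch^{-1}\delta(\ell,t)\qquad\mbox{for all }t\geq0,\ \ell\geq1 .
\end{equation}

\subsection{Proof of Theorem \ref{theo:1}}
We apply Proposition \ref{prop:smooth} to the finite system. Its sum $\Theta_S(\beta)$ is at most that of the original system. Take
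$$\ell=\lceil\theta_1\log(1/h)\rceil,\qquad T=\theta_2\log(1/h).$$
We have $N\le d|S|(K+1)^{2\ell+2r+3}$. So we can fix $\theta_1>0$ such that $N^\kappa\le Ch^{-1/12}$. We then fix $\theta_2>0$ so small that
$$e^{\kappa T}\le h^{-1/12},\qquad\delta(\ell,T)\le2(e\kappa\theta_2/\theta_1)^\ell\le2h^2 .$$
Both constants depend only on $K,d,r$. If $h$ is small enough that $T\geq1$, then \eqref{eq:phi}, \eqref{eq:inv} and Proposition \ref{prop:smooth} give
$$\|q_h\|_{L^1}\le C\big(\Theta_S(\beta)h^{c\theta_2}+h^{1/6}+h\big)\le C\,\Theta_S(\beta)h^\gamma,\qquad\gamma=\min(c\theta_2,1/6).$$
For the other $h\le1$ this bound is trivial. Hence the series in \eqref{eq:LP} converges in $L^1$, and $m_S$ has a density $p_S$. Moreover,
$$\|p_S(\cdot+w)-p_S\|_{L^1}\le C\,\Theta_S(\beta)\sum_{j\geq0}2^{-j\gamma}\min(1,2^j|w|)\le C\,\Theta_S(\beta)|w|^\gamma .$$
This proves the theorem. \qed

\subsection{Fast switching: proof of Theorem \ref{theo:2}}
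The exponents in Proposition \ref{prop:smooth} do not depend on $\eps$. For small $\eps$, the semigroup hardly changes the scale at which a function oscillates, so that the proposition can be applied many times in a row. The next lemma, proved in the Appendix, makes this precise. Constants may now depend on the bounds for the derivatives of the coefficients. Those denoted by $\kappa_k$ depend on $k$, but not on $\eps$ or $S$.

\begin{lem}\label{lem:prop}
Consider a finite switching system of dimension $N$, with smooth coefficients as in Theorem \ref{theo:2}. Let $k\geq2$, and let $\phi(x,\sigma)$ be of class $C^k$.\\
1. $\|P_t\phi\|_{\pm k}\le C(N(1+t))^{\kappa_k}e^{\kappa_k\eps t}\|\phi\|_{\pm k}$.\\
2. Let $B\geq1$ and $h^k\le a\le1$. If $\|\phi\|_{\pm k}\le Bh^{\mp k}$ for both signs and $\|\phi\|_0\le a$, then $[\phi]_h\le CN^kB\,a^{1-1/k}$.
\end{lem}

Apply Proposition \ref{prop:smooth} to the finite system, with its whole set of particles $\Lambda$ in the role of $S$. Take $T=\log(1/h)/(6\kappa)$, where $\kappa$ is the exponent of that proposition. Since $\Theta_\Lambda(\beta)\le N$, we get, for small $h$,
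\begin{equation}\label{eq:onestep}
\|\tilde P_T\varphi\|_0\le CN^\kappa h^{3\gamma}[\varphi]_h\qquad\mbox{for all }\varphi\in C^1 .
\end{equation}
Here $\gamma\in(0,1)$ is a new constant, which depends only on $K,d,r$.

Fix $k\geq2$. Let $\phi$ be as in \eqref{eq:phi}, divided by a constant so that $\|\phi\|_0\le1$. The bounds \eqref{eq:phi} remain valid when $\phi$ is viewed as a function of all the positions in $\Lambda$. Put $\phi_j=\tilde P_{jT}\phi$. We take $\eps$ so small that $e^{\kappa_k\eps kT}\le h^{-\gamma}$, a condition which does not involve $h$. Suppose that $\|\phi_j\|_0\le h^{j\gamma}$ for some $j<k$. Then Lemma \ref{lem:prop} and \eqref{eq:onestep} give
\begin{equation}\label{eq:ind}
\|\phi_{j+1}\|_0\le C(NT)^{\kappa_k}h^{2\gamma}h^{j\gamma(1-1/k)}\le C(NT)^{\kappa_k}h^{\gamma/k}\,h^{(j+1)\gamma}.
\end{equation}

With this last $\kappa_k$, put $\theta=\gamma/(2k\kappa_k)$. We claim that $\ell$ can be chosen such that, for small $h$,
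\begin{equation}\label{eq:choice}
N\le h^{-\theta},\qquad\delta(\ell,kT)\le2h^{k+1}.
\end{equation}
Take $\ell=\lceil\theta'\log(1/h)\rceil$. In case (a), the second inequality follows from \eqref{eq:loc} if $\theta'$ is large. The first one then holds because $N=e^{o(\ell)}$. In case (b), the first inequality holds if $\theta'$ is small, because the degrees are bounded. The second one then follows from the bound $(\kappa\eps)^\ell e^{kT}$ if $\eps$ is small. In both cases the restrictions on $\eps$ do not depend on $S$ or on $I$.

By \eqref{eq:ind} and \eqref{eq:choice}, induction on $j$ gives $\|\phi_k\|_0\le h^{k\gamma}$ for small $h$. Using \eqref{eq:inv} with $t=kT$, we obtain $\|q_h\|_{L^1}\le Ch^{k\gamma}$. By \eqref{eq:LP}, $m_S$ has a density in $W^{k',1}$ for every integer $k'<k\gamma$. As $k$ is arbitrary and $\gamma$ does not depend on it, the first assertion follows. The second one is Sobolev's embedding. \qed

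\section{Singular invariant measures}\label{sec:5}
This section contains the proof of Theorem \ref{theo:3}. We use the following result of Lyons (1995) \cite{Ly}, see also \cite[Chapter 3]{LP}: a Cayley graph of exponential growth has a spanning tree whose branching number is larger than $1$. Let $o$ be its root, $|v|$ the depth of a vertex $v$, and $v^-$ the parent of $v\neq o$. The property of the branching number means that there are $\lambda>1$ and a function $\theta\geq0$ on the vertices such that
\begin{equation}\label{eq:theta}
\theta(o)>0,\qquad\theta(v)=\sum_{u:\,u^-=v}\theta(u),\qquad\theta(v)\le\lambda^{-|v|}.
\end{equation}
Let $n_0$ be the degree of the Cayley graph. Fix $\delta>0$ such that $\mu:=1+(n_0+1)\delta<\lambda$.

{\bf Step 1. The system.} Each vertex $v$ carries two particles, with positions $x^v$ and $y^v$. Between jumps, every position solves $\dot x=\tilde b(x)$. The function $\tilde b$ is smooth with compact support, positive on $[0,1)$, and vanishes at $1$ and $2$. At rate $\delta$, $x^v$ is reset to $0$. At rate $\delta+\min((x^v-1)_+,1)$, $y^v$ is reset to $0$ and, if $v\neq o$, the values of $x^v$ and $x^{v^-}$ are exchanged. Assumptions \ref{ass:1} and \ref{ass:R} hold, the matrices in item 2 of the latter being permutation matrices.

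The compact set on which all $x^v\in[0,1]\cup\{2\}$ and all $y^v\in[0,1]$ is preserved. On this set, we call $v$ \emph{cold} if $x^v=2$. Each vertex has three independent Poisson clocks:
\begin{itemize}
\item a reset clock of rate $\delta$;
\item a clock of rate $\delta$ which forces an exchange with the parent;
\item an \emph{arrow} clock of rate $1$, which causes this exchange only if the vertex is cold.
\end{itemize}
At time $0$, we let the vertices be cold independently, with probabilities
$$\pi_v=\theta(v)\mu^{|v|}\le(\mu/\lambda)^{|v|},$$
and we set all other positions to $0$. By \eqref{eq:theta}, $\sum_{u^-=v}\pi_u=\mu\pi_v$.

{\bf Step 2. Walkers.} Start a walker at each initially cold vertex. When the arrow clock of its vertex rings, a walker moves to the parent, or dies if it is at the root. It also dies at a reset of its vertex, and at a forced exchange along an edge containing its vertex. We add an independent killing clock at each vertex, so that the total rate of deaths not caused by arrows is $\mu-1$ everywhere.

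A vertex occupied by a living walker is cold. Indeed, its own arrow carries the value $2$ along with the walker, and the arrow of a child can only bring it the value $2$.

A walker at $w$ is alive and has made exactly $n\le|w|$ steps after time $t$ with probability $e^{-\mu t}t^n/n!$. Hence the expected number of walkers at $v$ at time $t$ is
$$\sum_{n\geq0}\mu^n\pi_v\,e^{-\mu t}\frac{t^n}{n!}=\pi_v .$$
Put $g_t(w)=e^{-\mu t}t^{|w|}/|w|!$, which is the probability for this walker to be at the root. For every $n$,
\begin{equation}\label{eq:level}
\sum_{|w|=n}\pi_wg_t(w)=\theta(o)e^{-\mu t}\frac{(\mu t)^n}{n!}.
\end{equation}
This quantity and its integral over $t\geq0$ are both at most $1$.

{\bf Step 3. A second moment estimate.} Let $\xi$ be the number of walkers at $o$ at time $T$, so that $E(\xi)=\theta(o)$. Two of these walkers must have been neighbors in the tree for a first time $t\in[0,T]$, at some vertices $w$ and $w^-$. Before becoming neighbors, two walkers use disjoint sets of clocks, so they move independently. Therefore, at any time, the expected number of pairs which have not yet been neighbors and which occupy two given vertices $u,u'$ is at most $\pi_u\pi_{u'}$.

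The expected number of pairs at $(w,w^-)$ at time $0$ is $\pi_w\pi_{w^-}$. Later, a pair arrives there by a move to $w$ or by a move to $w^-$. So first encounters occur at $(w,w^-)$ with intensity at most
$$\pi_{w^-}\sum_{u^-=w}\pi_u+\pi_w\sum_{u^-=w^-}\pi_u=2\mu\,\pi_w\pi_{w^-}.$$
The walker at $w$ then has to be at the root at time $T$. By the Markov property, \eqref{eq:level} and the bound $\pi_{w^-}\le(\mu/\lambda)^{|w|-1}$,
$$E\binom\xi2\le\sum_{w\neq o}\pi_w\pi_{w^-}\Big(g_T(w)+2\mu\int_0^Tg_t(w)\,dt\Big)\le\frac{1+2\mu}{1-\mu/\lambda}.$$
Consequently $P(x^o_T=2)\geq E(\xi)^2/E(\xi^2)\geq a$, for some $a>0$ which does not depend on $T$.

The process is Feller on a compact set. So the time averages of its laws converge, along a subsequence, to an invariant probability measure $m$. The set $\{x^o=2\}$ is closed, and therefore $m(x^o=2)\geq a$. \qed

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:prop}}
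1. Let $\hat E_\sigma$ denote expectation for the system in which every mark is accepted, started from the labels $\sigma$. Its labels evolve independently of $x$, and $X_t=\Psi_t(x)$ for a random diffeomorphism $\Psi_t$ of $\R^N$. By Girsanov's formula for point processes,
$$P_t\phi(x,\sigma)=\hat E_\sigma\big[\phi(\Psi_t(x),\sigma_t)\mathcal L_t(x)\big],$$
where
$$\mathcal L_t(x)=\prod_{l=1}^{n}\frac{f_{\alpha_l}(Z_{\tau_l-})}{K}\ \exp\int_0^t\sum_\alpha\big(K-f_\alpha(Z_{t'})\big)dt'$$
and $n$ is the number of jumps up to time $t$.

Write $M$ for any bound of the form $C(N(1+t))^{\kappa_k}e^{\kappa_k\eps t}$. The variational equations have linear part $\eps Db$, of norm at most $\kappa\eps$. By Gronwall's lemma and induction on the order, the derivatives of orders $1,\ldots,k$ of $\Psi_t$ and $\Psi_t^{-1}$ are bounded by $M$. The same then holds for $\log\det D\Psi_t=\eps\int_0^t{\rm div}\,b(Z_{t'})\,dt'$. Since $f_\alpha\geq1/K$, we also get
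$$|\partial^\nu\mathcal L_t|\le M(1+n)^k\mathcal L_t\qquad\mbox{for }|\nu|\le k .$$
Moreover, $\hat E_\sigma[(1+n)^k\mathcal L_t(x)]\le M$ uniformly in $x$. Indeed, this is a moment of the number of jumps of the true process, which is dominated by a Poisson variable of mean $\kappa Nt$. Differentiating under the expectation gives the bound for $\|\cdot\|_k$.

For the negative norm, a change of variables gives
$$\int P_t\phi(x,\sigma)g(x)\,dx=\hat E_\sigma\int\phi(y,\sigma_t)g_t(y)\,dy,\qquad g_t=\frac{g\,\mathcal L_t}{\det D\Psi_t}\circ\Psi_t^{-1}.$$
We differentiate $g_t$ and change variables back, which cancels the determinant. This yields
$$\|g_t\|_{W^{k,1}}\le M\sum_{|\nu|\le k}\int|\partial^\nu g(x)|\,(1+n)^k\mathcal L_t(x)\,dx .$$
The expectation of the right hand side is at most $M\|g\|_{W^{k,1}}$.

2. For $0<\delta\le1$ we have
$$\|\phi\|_1\le C\big(\delta^{-1}\|\phi\|_0+\delta^{k-1}\|\phi\|_k\big),\qquad\|\phi\|_{-1}\le\delta\|\phi\|_0+CN^k\delta^{1-k}\|\phi\|_{-k}.$$
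The first inequality is the Landau--Kolmogorov inequality along coordinate lines. For the second, let $g_\delta$ be the convolution of $g$ with the centered Gaussian density of covariance $\delta^2\Id$. Then $\|g-g_\delta\|_{L^1}\le\delta\|g\|_{W^{1,1}}$ and $\|g_\delta\|_{W^{k,1}}\le CN^k\delta^{1-k}\|g\|_{W^{1,1}}$. It remains to take $\delta=ha^{1/k}$ in the first inequality and $\delta=ha^{-1/k}$ in the second. \qed

\subsection*{Proof of Remark \ref{rem:compact}}
Let $\delta>0$. Let $\chi:\R^d\to[0,1]$ be smooth, equal to $0$ on $\mathsf D$ and to $1$ outside the $\delta$-neighborhood of $\mathsf D$. Put $\chi_j(x)=\sum_{l\in B(j,2r+3)}\chi(x^l)$. Give every particle $j$ a second label $\iota^j$, as in Lemma \ref{lem:finite}, and add $\chi_j(x)\mathbf e_{\iota^j}$ to $b^j$. The new system satisfies Assumption \ref{ass:1} for a power of $G$. The motion on $\mathsf D^I$ is unchanged. So an invariant measure carried by $\mathsf D^I$, completed by independent uniform second labels, is invariant for the new system.

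It remains to check \eqref{eq:H} at an arbitrary $x$. Let $\bar x^l$ be a point of $\mathsf D$ closest to $x^l$. If $|x^l-\bar x^l|\le\delta$ for all $l\in B(i,r+2)$, then $|Y(x)-Y(\bar x)|\le\kappa\delta$ for $Y\in\mathcal Y_i$. Otherwise $\chi_j(x)\geq1$ for all $j\in B(i,r+1)$. Applying \eqref{eq:H} at $\bar x$, we find
$$\frac1K|p|^2\le2\sum_i\sum_{Y\in\mathcal Y_i}\langle p,Y(x)\rangle^2+\kappa\delta^2|p|^2+\kappa\sum_j\chi_j(x)^2|p^j|^2 .$$
For small $\delta$, the middle term is absorbed by the left hand side. The fields \eqref{eq:brackets} of the new system include the old ones, and the fields whose only non-zero component is $\chi_j\mathbf e_\iota$, at particle $j$. Hence the new system satisfies \eqref{eq:H} everywhere, with a larger constant. \qed

\end{document}
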